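\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\begin{document}

\begin{center}
{\Large\bf The Largest Number of Trans-Planckian Particles\\[4pt]
Created in the Early Universe\\[4pt]
and Their Gravitational Radiation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:}
The creation of superheavy particles with energy above a high threshold is studied for all flat Friedmann expansions that obey the dominant energy condition and have a bounded Hubble rate. The known count for regular expansion is proved with an error estimate and corrected. An upper bound on the number of particles that survive is derived, with a constant in closed form. The bound is asymptotically attained for nonconformal scalars and gravitons, and attained within a factor $0.68$ for spinors and conformal scalars. Limits on the bremsstrahlung of these particles and on the high-frequency gravitational background follow.

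\section{Introduction}

The theory of particle creation in the Friedmann Universe goes back to Parker~\cite{Parker} and to Grib and Mamayev~\cite{GM}, who obtained finite densities by diagonalizing the instantaneous Hamiltonian (see~\cite{GMM}). Grib and Pavlov~\cite{GP} used this method to count particles of Grand Unification mass $m$ with energy above $E_b\sim E_{Pl}$. Keeping the leading term of the first iteration at large momentum, they found the densities of pairs
\begin{equation}
n_{GP}=\frac{m^4H^2}{96\pi^2E_b^3}\quad\text{(conformal scalars)},\qquad
n_{GP}=\frac{m^2H^2}{16\pi^2E_b}\quad\text{(spinors)},
\label{GP}
\end{equation}
where $H$ is the Hubble rate and $\hbar=c=1$. From these they estimated the gravitational radiation emitted in collisions. Creation caused by new physics at the Planck scale~\cite{KST} is a different effect and is not considered here.

Formulas~(\ref{GP}) contain only the current value of $H$. The past expansion also matters, because a rapidly varying equation of state creates particles with energy far above $H$. This has been calculated for oscillating backgrounds~\cite{SF,CKL,KLO,WXZ} and for sharp transitions~\cite{IMY}. These calculations concern specified backgrounds, while the equation of state at such early times is unknown.

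Some results hold for general backgrounds. Zel'dovich and Starobinsky~\cite{ZS} and Birrell and Davies~\cite{BD} expressed the total number of massless, nearly conformal particles through the integral of the squared curvature. Ageeva and Stepanov~\cite{AS} recently used the exact counterpart of this formula, a trace identity, to obtain a sharp \emph{lower} bound on a logarithmic moment of the graviton spectrum in a bounce. Parker~\cite{Thesis} gave variational upper bounds on the present rate of creation. We know of no sharp upper bound on the accumulated number of high-energy particles.

When are formulas~(\ref{GP}) true? How many trans-Planckian particles can any expansion create? We answer these questions for an arbitrary time-dependent equation of state with $|p|\le\varepsilon$. Let $H\le H_*$ throughout the past, and let the radiation era begin at $H=H_1$. We show that the pairs which survive, and which have energy above $E_b$ at that moment, have density at most
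\begin{equation}
\begin{array}{ll}
0.00855\,(1-6\xi)^2\,H_1H_*^2 & \text{(scalars with coupling $\xi\ne1/6$)},\\[3pt]
0.00415\,(m/E_b)^2\,H_1^{5/3}H_*^{4/3} & \text{(spinors)},\\[3pt]
0.00229\,(m/E_b)^4\,H_1^{7/3}H_*^{2/3} & \text{(conformal scalars)}.
\end{array}
\label{three}
\end{equation}
The relative corrections vanish, uniformly over all expansions, when $E_b$ is large compared with $(H_1H_*^2)^{1/3}$ and $m^2/H_1$. For $H_*\ge5H_1$ the first constant is the best possible. The other two are the best possible for the second and fourth energy moments, and the largest number of pairs is at least $71\%$ and $68\%$ of the stated value. We also show that the spinor formula in~(\ref{GP}) must be doubled in the radiation-dominated model of~\cite{GP}.

As in~\cite{GP}, the fields are free and do not react on the metric. The constants in the error terms are not evaluated, so all numerical values are those of the leading term.

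\section{Creation of Particles with Planckian Energy for an Arbitrary Equation of State}

Take the metric $ds^2=a^2(\eta)(d\eta^2-d{\bf x}^2)$, with $dt=a\,d\eta$. A prime denotes $d/d\eta$ and a dot denotes $d/dt$. For $t_0<t\le t_1$ let the pressure and energy density of the background obey $-\varepsilon\le p\le w\varepsilon$, where $w$ is a constant and $1/3\le w\le1$. Einstein's equations give
\begin{equation}
\dot H=-\gamma\,u(t)H^2,\qquad 0\le u\le1,\qquad \gamma=\tfrac32(1+w)\in[2,3].
\label{class}
\end{equation}
The function $u$ is only assumed measurable. The dominant energy condition is the case $\gamma=3$. We suppose that $H\le H_*$, that $H(t_1)=H_1>0$, and that the Universe is radiation dominated for $t>t_1$. The moment $t_0$ is finite or $-\infty$. In the second case the expansion begins with inflation.

Put $a(t_1)=1$, so that the comoving momentum $\lambda$ is the physical momentum at $t_1$. We count particles with $\lambda>\lambda_b\simeq E_b$. Since $a^\gamma H$ does not decrease, for $t\le t_1$ one has
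\begin{equation}
H\le\min(H_*,H_1a^{-\gamma}),\qquad aH\le k_*\equiv a_*H_*,\qquad a_*\equiv(H_1/H_*)^{1/\gamma}.
\label{env}
\end{equation}
The small parameters of the problem are
\begin{equation}
\delta=\frac{k_*}{\lambda_b},\qquad \mu=\frac{m^2}{H_1\lambda_b}.
\end{equation}
Note that $H_1\le k_*$ and $m^2/\lambda_b^2=\mu\delta a_*^{\gamma-1}\le\mu\delta a_*$.

The modes of a scalar field obey
\[
g''+(\omega^2-v)g=0,\qquad \omega^2=\lambda^2+m^2a^2,\qquad v=(1-6\xi)\,a''/a .
\]
Substituting $g=(\psi_1+\psi_2)/\sqrt\omega$ and $g'=-i\sqrt\omega\,(\psi_1-\psi_2)$ gives
\begin{equation}
\psi'=\Big[-i(\omega+qJ)Z+\frac{iv}{2\omega}(Z+iJ)\Big]\psi,\quad
Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
J=\begin{pmatrix}0&-i\sigma\\ i&0\end{pmatrix},
\label{sys}
\end{equation}
with $\sigma=1$ and $q=m^2aa'/2\omega^2$.

For each helicity the Dirac equation reduces to a two-level system with Hamiltonian $\lambda\sigma_1+ma\sigma_3$, where $\sigma_1,\sigma_3$ are Pauli matrices. In its instantaneous eigenbasis it takes the form~(\ref{sys}) with $\sigma=-1$, $v=0$ and $q=m\lambda a'/2\omega^2$. In both cases $|q|\le aH/2$.

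With $\psi(\eta_0)=(1,0)^T$, the occupation number and the density of pairs are
\begin{equation}
s_\lambda(\eta)=|\psi_2(\eta)|^2,\qquad
n_b(t)=\frac{r}{2\pi^2}\int_{\lambda_b}^\infty s_\lambda(\eta)\,\lambda^2d\lambda ,
\label{nb}
\end{equation}
where $r=1$ for scalars and $r=2$ for spinors. Densities always refer to the volume at $t_1$. When $v=0$ this is the definition of~\cite{GMM,GP}. For nonconformal scalars we use it only with $t_0=-\infty$ and $t\to\infty$, where $v$ vanishes at both ends.

We label the three fields by an index $j$:
\[
\begin{array}{lcccc}
 & j & c_j & d_j & U\\ \hline
\text{scalar, }\xi\ne1/6 & 0 & (1-6\xi)/2 & 2 & a''/a\\
\text{spinor} & 1 & m/4 & 2 & a''\\
\text{scalar, }\xi=1/6 & 2 & m^2/4 & 3 & (aa')'
\end{array}
\]
By~(\ref{class}), in each case
\[
U=h\,(d_j-\gamma u),\qquad h=a^{j+2}H^2 .
\]
Define
\begin{equation}
\alpha=\frac{2j+3}{\gamma},\qquad \beta=3-\alpha,\qquad W=H_1^\alpha H_*^\beta=a_*^{2j}k_*^3 .
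\end{equation}
We require $\beta>0$. This is automatic for $j=0,1$ and means $\gamma>7/3$ for $j=2$. Then $W\ge H_1^3$.

Below, $C$ and the constants in $O(\cdot)$ depend only on $j$, $\gamma$ and $\xi$. In particular they do not depend on $u(t)$. Using~(\ref{env}) and $d\eta=da/(a^2H)$, one finds on $(\eta_0,\eta_1)$
\begin{equation}
\begin{gathered}
\int h^2d\eta\le CW,\qquad \sup h+\int|h'|\,d\eta\le Ca_*^jk_*^2,\\
\int h\,d\eta\le\int a^2H^2d\eta\le2k_*,\qquad \int a^2d\eta\le\frac1{H_1}.
\end{gathered}
\label{ints}
\end{equation}

To solve~(\ref{sys}) we pass to the first superadiabatic basis~\cite{Berry,DD}. Since $J^2=\sigma$, there is a real $\chi$ with $\omega+qJ=\nu e^{2\chi J}$, where $\nu^2=\omega^2-\sigma q^2$. Put
\[
\psi=e^{\chi J}e^{-i\Phi Z}\phi,\qquad \Phi'=\nu-\frac{v}{2\nu},\qquad \Phi(\eta_1)=\lambda\eta_1 .
\]
Using $JZ=-ZJ$, we obtain exactly
\begin{equation}
\phi_2'=-iQe^{-2i\Phi}\phi_1,\qquad \phi_1'=i\sigma\bar Qe^{2i\Phi}\phi_2,\qquad
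Q=\chi'+\frac v{2\omega}\Big(1+\frac{iq}\nu\Big).
\label{phi}
\end{equation}
Up to diagonal phases, the evolution of $\psi$ is a product of two end rotations and the ordered exponential of~(\ref{phi}). All their generators are off-diagonal, so only odd orders contribute to $\psi_2$. Hence
\begin{equation}
\sqrt{s_\lambda(\eta)}=\Big|\,\big[\chi e^{-2i\Phi}\big]_{\eta_0}^{\eta}-\int_{\eta_0}^\eta Qe^{-2i\Phi}d\eta\,\Big|+O(\ell^3),
\label{dyson}
\end{equation}
where $\ell=|\chi(\eta_0)|+|\chi(\eta)|+\int_{\eta_0}^\eta|Q|\,d\eta$. The remainder is at most $\sinh\ell-\ell$.

We now estimate the terms of~(\ref{dyson}). Write $\widehat F(\lambda)=\int_{\eta_0}^{\eta_1}Fe^{-2i\lambda\eta}d\eta$, and let $\|\cdot\|_b$ be the norm of $L^2(\lambda_b,\infty)$. Plancherel's theorem gives
\begin{equation}
\|\widehat F\|_b^2\le\pi\int|F|^2d\eta,\qquad
\int_0^\infty|\widehat F|^2d\lambda=\frac\pi2\int F^2d\eta\quad\text{for real }F.
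\label{Pl}
\end{equation}

Consider first $\eta\le\eta_1$. For $j=1,2$ one has $q/\omega=2c_j\lambda^{-j-1}a^{j+1}H(\lambda/\omega)^3$, and therefore
\begin{equation}
\chi'=\frac{\omega^2}{2\nu^2}\Big(\frac q\omega\Big)'
=\frac{c_jh}{\lambda^{j+1}}\,\frac{\lambda^3}{\omega\nu^2}\Big(d_j-\gamma u-\frac{3m^2a^2}{\omega^2}\Big).
\label{chip}
\end{equation}
For $j=0$ the function $\chi'$ is the same as for $j=2$, and $v=2c_0U$. In all three cases we can thus write
\[
Qe^{-2i\Phi}=c_j\lambda^{-j-1}\,h\,M(\lambda,\eta)\,e^{-2i\lambda\eta},\qquad |M|\le C,\qquad M(\infty,\eta)=d_j-\gamma u .
\]
Here $M$ is the product of an algebraic factor and the phase $e^{-2i(\Phi-\lambda\eta)}$. The $\lambda$-derivative of the algebraic factor is $O((m^2+k_*^2)/\lambda^3)$. For the phase,
\[
|\Phi'-\lambda|+\lambda\,|\partial_\lambda(\Phi'-\lambda)|\le C\,(m^2a^2+a^2H^2)/\lambda .
\]
Integrating this with~(\ref{ints}) gives
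\begin{equation}
|\Phi-\lambda\eta|\le C(\delta+\mu),\qquad |\partial_\lambda M|\le C(\delta+\mu)\,\lambda_b/\lambda^2 .
\label{dM}
\end{equation}
Insert $M(\lambda,\eta)-M(\infty,\eta)=-\int_\lambda^\infty\partial_\kappa M(\kappa,\eta)\,d\kappa$, and apply~(\ref{Pl}) at each fixed $\kappa$. By Minkowski's inequality,
\begin{equation}
\Big\|\int_{\eta_0}^{\eta_1}hMe^{-2i\lambda\eta}d\eta-\widehat U\Big\|_b
\le\int_{\lambda_b}^\infty\Big(\pi\int h^2|\partial_\kappa M|^2d\eta\Big)^{1/2}d\kappa
\le C(\delta+\mu)\sqrt W .
\label{mult}
\end{equation}
No derivative of $u$ has been used.

Consider next $\eta>\eta_1$. There $a'=H_1$, $v=0$, and $\chi\to0$ as $\eta\to\infty$. From the expressions for $q$ and $\chi'$,
\[
|\chi|\le CmH_1\lambda^{-2},\qquad |Q/\nu|\le C|c_j|H_1^2\lambda^{-j-2}.
\]
Both $(q/\omega)^2$ and $(Q/\nu)^2$ are rational functions of $a$ of bounded degree. So $\chi$ and $Q/\nu$ have a bounded number of intervals of monotonicity, and their total variations obey the same bounds. One integration by parts gives
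\begin{equation}
\Big|\int_{\eta_1}^\infty Qe^{-2i\Phi}d\eta\Big|\le C|c_j|H_1^2\lambda^{-j-2}.
\label{late}
\end{equation}

For the nonlinear remainder we have $\ell\le C(|c_j|k_*\lambda^{-j-1}+mH_1\lambda^{-2})$, so that
\[
\lambda^{j+1}\ell^3/|c_j|\le C\big(m^{2j}k_*^3\lambda^{-2j-2}+H_1^2/\lambda\big).
\]
Since $m^2/\lambda_b^2\le a_*$, the first term has norm $O(\delta^{3/2}\sqrt W)$. The second has norm $O(H_1^2\lambda_b^{-1/2})=O(\sqrt{\delta W})$, and the same holds for the contribution of~(\ref{late}). The integrability of $Q$ also shows that the limits $t_0\to-\infty$ and $t\to\infty$ of $s_\lambda$ exist.

Collecting the estimates, we obtain
\begin{equation}
\frac{\lambda^{j+1}}{|c_j|}\sqrt{s_\lambda(\infty)}=\big|\widehat U(\lambda)+e(\eta_0)\big|+\Delta(\lambda),\qquad
\|\Delta\|_b\le C(\sqrt\delta+\mu)\sqrt W,
\label{key}
\end{equation}
where $e(\eta)=\lambda^{j+1}c_j^{-1}\chi e^{-2i\Phi}$ and $e(-\infty)=0$. For $s_\lambda(\eta_1)$ the same formula holds with $e(\eta_0)$ replaced by $e(\eta_0)-e(\eta_1)$. The term $\widehat U$ is the familiar Born amplitude~\cite{BD,CKL}. What we need is that the error is uniform over the class~(\ref{class}).

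Let us apply this to the number counted in~\cite{GP}. Take $j=1$ or $2$, suppose $a(t_0)\le1/2$, and put $f=a^{j+1}H$. By~(\ref{dM}), at both ends
\[
e(\eta)=f\,e^{-2i\lambda\eta}\,[1+O(\delta+\mu)].
\]
Also $\eta_1-\eta_0\ge(\ln2)/k_*$. Integrating the interference term by parts, we find
\[
\int_{\lambda_b}^\infty\frac{|e(\eta_0)-e(\eta_1)|^2}{\lambda^{2j}}\,d\lambda
=\frac{f^2(t_0)+f^2(t_1)}{(2j-1)\lambda_b^{2j-1}}\,[1+O(\delta+\mu)] .
\]
The functions $\widehat U$ and $\Delta$ have norm $O(\sqrt W)$. The triangle inequality therefore gives
\begin{equation}
n_b(t_1)=n_{GP}\Big[1+\frac{f^2(t_0)}{f^2(t_1)}\Big]\big[1+O(\delta+\mu+\sqrt\zeta\,)\big],\qquad
\zeta\equiv\frac{W}{H_1^2\lambda_b}\le1 ,
\label{count}
\end{equation}
where $n_{GP}$ is~(\ref{GP}) at $H=H_1$ and $E_b=\lambda_b$.

For $\gamma=j+1$ one has $\zeta=\delta$. So~(\ref{count}) holds with a small error for conformal scalars in every expansion with $|p|\le\varepsilon$. For spinors it holds in every expansion with $-\varepsilon\le p\le\varepsilon/3$. In a Universe that is radiation dominated from a finite $t_0$, the spinor function $f=a'$ is constant. The number of spinor pairs is then $2n_{GP}$.

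For $t\to\infty$ the term $e(\eta_1)$ is absent. The same calculation gives~(\ref{count}) without the unit in the first bracket, with the same absolute error. The term~(\ref{GP}) is therefore transient, as is usual for instantaneous particle numbers~\cite{DD}. The term with $f(t_0)$ comes from the choice of vacuum at $t_0$. The remaining term $\widehat U$ describes the particles that the expansion creates and that survive.

\section{The Largest Number of Superheavy Particles with Planckian Energy}

From now on $t_0=-\infty$, so no arbitrary initial moment enters. Introduce the moments of the final distribution,
\begin{equation}
N_j=\frac r{2\pi^2}\int_{\lambda_b}^\infty\lambda^{2j}s_\lambda(\infty)\,\lambda^2d\lambda,\qquad
n_b(\infty)\le\frac{N_j}{\lambda_b^{2j}} .
\label{Nj}
\end{equation}
For $j=0$ the last relation is an equality. By~(\ref{key}), we have to maximize $\|\widehat U\|_b$.

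A direct use of~(\ref{Pl}) would include the slow part of $U$, which creates only soft particles. We remove it first. For any monotone function $\theta(\eta)$ with values in $[0,1]$, write
\[
U=F+S,\qquad F=\gamma h(\theta-u),\qquad S=h(d_j-\gamma\theta).
\]
By~(\ref{ints}), the function $S$, extended by zero, has total variation at most $Ca_*^jk_*^2$. Hence $|\widehat S|\le Ca_*^jk_*^2/\lambda$, and
\begin{equation}
\|\widehat U-\widehat F\|_b\le C\sqrt{\delta W}.
\label{slow}
\end{equation}
For the fast part we use
\begin{equation}
(\theta-u)^2\le\theta^2(1-u)+(1-\theta)^2u .
\label{chord}
\end{equation}
The two sides differ by $u(1-u)$, so there is equality when $u$ is $0$ or $1$.

Pass to the variables
\[
X=(a^\gamma H/H_1)^\alpha,\qquad Y=(H/H_*)^\beta,\qquad z=X/Y .
\]
They satisfy
\begin{equation}
d\ln X=\alpha\gamma(1-u)\,d\ln a,\qquad d\ln Y=-\beta\gamma u\,d\ln a,\qquad h^2d\eta=WXY\,d\ln a .
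\label{XY}
\end{equation}
An expansion is thus a path in the unit square along which $X$ does not decrease, $Y$ does not increase and $z$ increases. It starts at $X=0$ and ends at $X=1$. From~(\ref{chord}) and~(\ref{XY}),
\begin{equation}
\int F^2d\eta\le\gamma W\int\varpi,\qquad
\varpi=\frac{\theta^2}\alpha\,Y\,dX-\frac{(1-\theta)^2}\beta\,X\,dY .
\label{form}
\end{equation}

We choose $\theta=\theta(z)$ so that $\varpi$ is as close as possible to a total differential. This is the calibration method of the calculus of variations~\cite{Young}. Put
\[
D=\frac{\theta^2}\alpha+\frac{(1-\theta)^2}\beta,\qquad
B=\frac\theta\alpha+\frac{1-\theta}\beta,\qquad
\Psi=\frac{XY}2\Big[\frac{\theta^2}\alpha-\frac{(1-\theta)^2}\beta\Big].
\]
Differentiation gives the identity
\begin{equation}
\varpi=d\Psi+XY\Big(\frac D2\,d\ln z-B\,d\theta\Big).
\label{calib}
\end{equation}
Let $\theta=0$ for $z\le z_-$ and $\theta=1$ for $z\ge z_+$. Between these values let $d\ln z/d\theta=2B/D$.

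Because $\alpha+\beta=3$, we have
\[
\alpha\beta D=3(\theta-\alpha/3)^2+\alpha\beta/3,\qquad
\alpha\beta B=(\beta-\alpha)(\theta-\alpha/3)+2\alpha\beta/3 .
\]
It follows that
\[
\ln\frac{z_+}{z_-}=\int_0^1\frac{2B}D\,d\theta=\frac{\beta-\alpha}3\ln\frac\beta\alpha+\frac{2\pi}3\sqrt{\alpha\beta}.
\]
This relation is satisfied by $z_-=\beta K$ and $z_+=1/(\alpha K)$, where
\begin{equation}
K=\alpha^{-\alpha/3}\beta^{-\beta/3}\exp\Big(-\frac\pi3\sqrt{\alpha\beta}\Big).
\label{K}
\end{equation}

Continue the path along $X=1$ down to $Y=0$. This does not decrease $\int\varpi$, and now $\Psi$ vanishes at both ends. The last term of~(\ref{calib}) is zero for $z_-<z<z_+$. Therefore
\begin{equation}
\int\varpi=\int_0^{z_-}\frac{Y^2\,dz}{2\beta}+\int_{z_+}^\infty\frac{X^2\,dz}{2\alpha z^2}
\le\frac{z_-}{2\beta}+\frac1{2\alpha z_+}=K .
\label{max}
\end{equation}
Combining~(\ref{Pl}), (\ref{key}), (\ref{slow}), (\ref{form}) and~(\ref{max}), we reach the main result. For every expansion of the class~(\ref{class}),
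\begin{equation}
\boxed{\;\lambda_b^{2j}\,n_b(\infty)\le N_j\le\frac{rc_j^2}{4\pi}\,\gamma K\,H_1^\alpha H_*^\beta\,\big[1+O(\sqrt\delta+\mu)\big].\;}
\label{main}
\end{equation}

For $\gamma=3$ and $j=0,1,2$ one has $\alpha=1,\ 5/3,\ 7/3$ and $K=0.1433,\ 0.1391,\ 0.1534$. This gives~(\ref{three}). The removal of the slow part is needed to get these constants. For $j=0$, a de Sitter stage followed by a long stage with $p=\varepsilon$ has $\int U^2d\eta\to\frac32W$, whereas $\gamma K=0.43$. So the curvature-squared formulas of~\cite{ZS,BD,AS} do not give~(\ref{main}) directly.

Let us show that the constant in~(\ref{main}) cannot be lowered. Assume $(H_1/H_*)^\beta\le\alpha K$. For $\gamma=3$ and all three fields, $H_*\ge5H_1$ is enough. Consider an expansion with three stages.

The first stage is de Sitter expansion with $H=H_*$, up to the point $(X,Y)=(z_-,1)$. The second follows the curve $XY=K/D(\theta)$, $X/Y=z(\theta)$, $0\le\theta\le1$, to the point $(1,1/z_+)$. On this curve
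\[
d\ln X=\frac{2(1-\theta)}{\beta D}\,d\theta,\qquad d\ln Y=-\frac{2\theta}{\alpha D}\,d\theta .
\]
By~(\ref{XY}) it is an admissible expansion with $u=\theta$, and it lasts $\pi/(\gamma\sqrt{\alpha\beta})$ e-folds. In the third stage $u=1$ until $H=H_1$.

Now divide the second stage into many equal intervals of $\ln a$. On each interval replace $u$ by a function that is first $0$ and then $1$, with the same mean value. This is the usual rapid switching of control theory~\cite{Young}. The values of $H$ at the division points are unchanged. Both~(\ref{chord}) and~(\ref{max}) are now equalities, and the continuation to $Y=0$ contributes nothing. Hence $\int F^2d\eta=\gamma KW$ exactly.

The function $F$ vanishes outside the second stage, and
\[
\widehat F(\lambda)=\gamma\int a^{j+1}H\,(\theta-u)\,e^{-2i\lambda\eta}\,d\ln a .
\]
As the division is refined, $H$, $\eta$ and $\theta$ converge uniformly as functions of $\ln a$, while $\theta-u$ tends weakly to zero. So $\widehat F\to0$ uniformly for $0\le\lambda\le\lambda_b$. By~(\ref{Pl}), $\|\widehat F\|_b^2\to\frac\pi2\gamma KW$. The estimates~(\ref{key}) and~(\ref{slow}) are two-sided, and we conclude that
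\begin{equation}
\sup_{u}N_j=\frac{rc_j^2}{4\pi}\,\gamma K\,H_1^\alpha H_*^\beta\,\big[1+O(\sqrt\delta+\mu)\big].
\label{sup}
\end{equation}
For nonconformal scalars this is the largest number of pairs itself. Its leading term depends neither on the mass nor on the threshold.

For $j=1,2$ the number of pairs is large only if the spectrum lies close to the threshold. Take $\gamma=3$ and $L=\ln(\alpha/\beta)/(\alpha-\beta)$. End the de Sitter stage at $X=e^{-\alpha L}$. Then let
\[
u=\tfrac12\big(1+\operatorname{sgn}\sin2\kappa\eta\big),\qquad \kappa=(1+\varsigma)\lambda_b,
\]
with a small fixed $\varsigma>0$, until $X=1$. Finish with $u=1$. In the three stages choose $\theta=0,\ \frac12,\ 1$.

In the variables $a/a_*$, $H/H_*$ and $k_*\eta$, the second stage does not depend on $H_1/H_*$. As $\delta\to0$ it tends to the path $X=e^{\alpha(\tau-L)}$, $Y=e^{-\beta\tau}$, $0\le\tau\le L$. This path ends at $Y>\alpha K$, so the third stage can reach $H_1$. By~(\ref{XY}),
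\[
\frac1{\gamma W}\int F^2d\eta\to\frac12\int_0^Le^{\alpha(\tau-L)-\beta\tau}d\tau
=\frac1{2\alpha}\Big(\frac\beta\alpha\Big)^{\beta/(\alpha-\beta)}\equiv K' .
\]
Here $F$ is a square wave times an envelope that converges in $L^2$. Its first harmonic carries the fraction $8/\pi^2$ of $\int F^2d\eta$. The transform of this harmonic concentrates in $\lambda_b<\lambda<(1+2\varsigma)\lambda_b$, and those of the higher harmonics lie outside this interval.

Apply~(\ref{key}) and~(\ref{slow}) on this interval, let $\delta,\mu\to0$, and then let $\varsigma\to0$. The number $n_b(\infty)$ reaches at least the fraction $8K'/(\pi^2K)$ of the bound~(\ref{main}). With $K'=0.1229$ and $0.1298$, this fraction is $0.716$ for spinors and $0.686$ for conformal scalars. We have not determined the exact constant for these two numbers.

The ratio of the bound on $n_b(\infty)$ to $n_{GP}$ is $\frac\pi2(2j-1)\gamma K\zeta$. For $\gamma=3$ it equals $2.17\,\delta$ for conformal scalars and $0.655\,\delta\,(H_*/H_1)^{2/3}$ for spinors. The surviving conformal scalars are thus always far fewer than~(\ref{GP}). The surviving spinors can exceed~(\ref{GP}) by an arbitrarily large factor, even for small $\delta$. Approaching the bound requires rapid variation of the equation of state. If $u$ has total variation $V$, the argument that gave~(\ref{slow}) yields $\|\widehat U\|_b\le C(1+V)\sqrt{\delta W}$.

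For numerical values take the parameters of~\cite{GP}: $m=10^{15}$\,GeV, $H_1=m/2$ and $\lambda_b=E_{Pl}$. Their Lagrangian volume at the Compton time is $(1.1\ \text{mm})^3$. Formulas~(\ref{GP}) then give $3\cdot10^{67}$ scalar and $2\cdot10^{76}$ spinor pairs (quoted in~\cite{GP} as $10^{67}$ and $10^{75}$).

Let $H_*=10^{16}$\,GeV, so that $\delta\approx3\cdot10^{-4}$ and $\mu\approx2\cdot10^{-4}$. No expansion with $|p|\le\varepsilon$ leaves more than about $2\cdot10^{64}$ conformal scalar pairs or $3\cdot10^{73}$ spinor pairs with trans-Planckian energy. For minimally coupled scalars the largest number is about $8\cdot10^{82}$. If $H_*$ is raised to $E_{Pl}/2$, the leading term of the spinor bound is about $7$ times the value~(\ref{GP}).

\section{Gravitational Radiation of Trans-Planckian Particles and of the Expanding Universe}

In~\cite{GP} the trans-Planckian particles are supposed to collide with each other at $t\approx t_1$ and to emit their energy as gravitational bremsstrahlung. Whatever the cross section, they cannot emit more energy than they carry. For $j=1,2$ the moment $N_j$ controls this energy, because $\lambda\le\lambda^{2j}/\lambda_b^{2j-1}$ above the threshold. The energy density of the surviving particles and antiparticles at $t_1$ is therefore
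\begin{equation}
\rho_b\le2\lambda_b^{1-2j}N_j\,(1+\mu\delta).
\label{rho}
\end{equation}
This is finite, whereas the spinor tail $s_\lambda\propto\lambda^{-4}$ behind~(\ref{GP}) has logarithmically divergent energy.

Divide by the background density $\varepsilon_1=3H_1^2E_{Pl}^2/8\pi$. For $\gamma=3$ and $\lambda_b=E_{Pl}$, the leading term of~(\ref{main}) gives
\begin{equation}
\frac{\rho_b}{\varepsilon_1}\le0.070\,\frac{m^2H_*^{4/3}}{E_{Pl}^3H_1^{1/3}}\quad\text{(spinors)},\qquad
\frac{\rho_b}{\varepsilon_1}\le0.039\,\frac{m^4H_1^{1/3}H_*^{2/3}}{E_{Pl}^5}\quad\text{(conformal scalars)}.
\end{equation}
For the parameters above, with $H_*=10^{16}$\,GeV, these fractions are $10^{-12}$ and $5\cdot10^{-22}$. Gravitational waves redshift like the background radiation, up to a factor of order one from the changing number of species. So the present density of this bremsstrahlung is at most of order $10^{-25}$\,J/m$^3$ and $10^{-35}$\,J/m$^3$. The estimates of~\cite{GP} were $10^{-22}$\,J/m$^3$ and $10^{-30}$\,J/m$^3$.

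The expansion also creates gravitons directly. Each polarization obeys the equation of a massless minimally coupled scalar field~\cite{Grishchuk}. The density $n_g$ of gravitons with $\lambda>\lambda_b$ is therefore $2N_0$, with $\xi=m=0$. From~(\ref{sup}), for $H_*\ge5H_1$,
\begin{align}
\sup n_g&=\frac{3\,e^{-\pi\sqrt2/3}}{2^{11/3}\,\pi}\,H_1H_*^2\,\big[1+O(\sqrt\delta)\big] &&\text{for }|p|\le\varepsilon,\label{g3}\\
\sup n_g&=\frac{e^{-\pi/2}}{6\pi}\,(H_1H_*)^{3/2}\,\big[1+O(\sqrt\delta)\big] &&\text{for }-\varepsilon\le p\le\varepsilon/3.\label{g2}
\end{align}
The coefficients are $0.0171$ and $0.0110$. These limits cover the gravitons produced by a homogeneous oscillating inflaton with any potential for which the pressure stays in the stated range. They do not cover emission in particle decays~\cite{CX} or by inhomogeneities.

In the expansions that approach~(\ref{sup}) for $j=1,2$, direct creation dominates the bremsstrahlung. Indeed, with the same $\theta$ the function $F$ for gravitons is $a^{-j}$ times that for the heavy field, and $a\le1$. Its transform also tends to zero below the threshold. Hence, to leading order, $n_g\ge N_j/(2rc_j^2)$. Each graviton has energy at least $\lambda_b$. Their energy therefore exceeds the limit~(\ref{rho}) by at least the factor $2(\lambda_b/m)^2$ for spinors and $4(\lambda_b/m)^4$ for conformal scalars.

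Formula~(\ref{g2}) can be written as $n_g\le0.011\,k_*^3$. It does not depend on when reheating occurs, because $a^2H$ is constant in the radiation era. Take $t_1$ after electron--positron annihilation and neglect creation at later times. The present value of $k_*$ is then $(H_*H_0\sqrt{\Omega_r})^{1/2}$, where $H_0$ and $\Omega_r$ are the present Hubble rate and radiation fraction, and $H_0\sqrt{\Omega_r}\approx2.1\cdot10^{-20}$\,s$^{-1}$.

For an inflationary scale $H_*=5\cdot10^{13}$\,GeV, this corresponds to the frequency $2\cdot10^8$\,Hz. No expansion with $-\varepsilon\le p\le\varepsilon/3$ leaves more than about $0.8$ gravitons per cubic metre at frequencies well above this value. The energy density of those among them with frequency below $\nu_{\max}$ is at most $5\cdot10^{-22}\,(\nu_{\max}/10^{12}\,\text{Hz})$\,J/m$^3$. Up to terahertz frequencies this is about eight orders of magnitude below the density $4\cdot10^{-14}$\,J/m$^3$ of the microwave background.

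\begin{thebibliography}{99}

\bibitem{Parker}
Parker, L. Quantized fields and particle creation in expanding universes. I. {\em Phys. Rev.} {\bf 1969}, {\em 183}, 1057.

\bibitem{GM}
Grib, A.A.; Mamayev, S.G. On field theory in Friedmann space. {\em Sov. J. Nucl. Phys.} {\bf 1970}, {\em 10}, 722.

\bibitem{GMM}
Grib, A.A.; Mamayev, S.G.; Mostepanenko, V.M. {\em Vacuum Quantum Effects in Strong Fields}; Friedmann Lab. Publ.: St.\,Petersburg, 1994.

\bibitem{GP}
Grib, A.A.; Pavlov, Yu.V. Gravitational radiation as the bremsstrahlung of superheavy particles in the early Universe. arXiv preprint, October 2020.

\bibitem{KST}
Kolb, E.W.; Starobinsky, A.A.; Tkachev, I.I. Trans-Planckian wimpzillas. {\em JCAP} {\bf 2007}, {\em 07}, 005.

\bibitem{SF}
Schiappacasse, E.D.; Ford, L.H. Graviton creation by small scale factor oscillations in an expanding universe. arXiv:1602.08416.

\bibitem{CKL}
Chung, D.J.H.; Kolb, E.W.; Long, A.J. Gravitational production of super-Hubble-mass particles: an analytic approach. arXiv:1812.00211.

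\bibitem{KLO}
Kaneta, K.; Lee, S.M.; Oda, K. Boltzmann or Bogoliubov? Approaches compared in gravitational particle production. {\em JCAP} {\bf 2022}, {\em 09}, 018.

\bibitem{WXZ}
Wang, C.; Xu, Y.; Zhao, W. Graviton production from inflaton condensate: Boltzmann vs Bogoliubov. arXiv:2604.12687.

\bibitem{IMY}
Ito, K.; Mikura, Y.; Yokoyama, S. Universality classes of sharp gravitational production of light particles. arXiv:2609.32202.

\bibitem{ZS}
Zel'dovich, Ya.B.; Starobinsky, A.A. Rate of particle production in gravitational fields. {\em JETP Lett.} {\bf 1977}, {\em 26}, 252.

\bibitem{BD}
Birrell, N.D.; Davies, P.C.W. {\em Quantum Fields in Curved Space}; Cambridge University Press: Cambridge, 1982.

\bibitem{AS}
Ageeva, Yu.A.; Stepanov, M.A. Cosmological spectroscopy: from KdV invariants to universal bounds on graviton production. arXiv:2612.00124.

\bibitem{Thesis}
Parker, L. {\em The Creation of Particles in an Expanding Universe}. Ph.D. thesis, Harvard University, 1966; arXiv:2507.05372.

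\bibitem{Berry}
Berry, M.V. Histories of adiabatic quantum transitions. {\em Proc. R. Soc. Lond. A} {\bf 1990}, {\em 429}, 61.

\bibitem{DD}
Dabrowski, R.; Dunne, G.V. Superadiabatic particle number in Schwinger and de Sitter particle production. {\em Phys. Rev. D} {\bf 2014}, {\em 90}, 025021.

\bibitem{Young}
Young, L.C. {\em Lectures on the Calculus of Variations and Optimal Control Theory}; Saunders: Philadelphia, 1969.

\bibitem{Grishchuk}
Grishchuk, L.P. Amplification of gravitational waves in an isotropic universe. {\em Sov. Phys. JETP} {\bf 1975}, {\em 40}, 409.

\bibitem{CX}
Cline, J.M.; Xu, Y. Irreducible graviton floor from reheating. arXiv:2605.16201.

\end{thebibliography}
\end{document}
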